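# Time-Dependent Transport in Mesoscopic Systems with Interacting Contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Jauho–Wingreen–Meir current formula to contacts with arbitrary interactions. The current is a series in the Green functions of the central region alone. The series converges for every tunnel coupling, interaction strength, temperature and time, at a rate which we show to be optimal. For thermal contacts we also give a closed form, and determine when the original formula is exact or accurate.

## 1. Introduction

A mesoscopic conductor is probed through its contacts, and these need not be ideal Fermi gases. A quantum dot may be attached to a quantum wire, a doped Mott insulator or a strange metal. The standard theory of time-dependent transport nevertheless confines all interactions to the central region. Its main result [1–3] gives the current leaving the left contact as

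$$
J_L(t)=-2\int_{t_0}^t\! dt_1\!\int\!\frac{d\epsilon}{2\pi}\,{\rm Im\,Tr}\Big\{e^{i\epsilon(t-t_1)}\,{\bf\Gamma}^L(\epsilon,t_1,t)\big[{\bf G}^<(t,t_1)+f_L(\epsilon){\bf G}^r(t,t_1)\big]\Big\}. \tag{1}
$$

We set $\hbar$ and the electron charge to one, so that $e$ is Euler's number. The value of Eq. (1) lies in a separation: ${\bf\Gamma}^L$ and $f_L$ belong to the isolated contact, and the only nonequilibrium quantities are Green functions of the central region.

For noninteracting contacts, Myöhänen et al. [4] have added initial correlations to Eq. (1), and Cornean, Moldoveanu and Pillet [5] have given a rigorous proof. For interacting contacts, the closest work is the exact stationary formula of Ness and Dash [6]. It contains nonequilibrium self-energies and Green functions inside the contact and across the interface, so the separation is lost. Okamoto, Mathey and Härtle [7] included two-particle correlations of Luttinger-liquid leads in a truncated hierarchy. Enckell and Kehrein [8] treated a Sachdev–Ye–Kitaev contact in the large-$N$ limit, where only its density of states matters.

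An interacting environment can formally be eliminated in favor of its cumulants, as in the cavity method [9] and the theory of anharmonic baths [10]. Such expansions are normally truncated by appeal to a small parameter, and the rigorous estimates known to us, such as Ref. [11], require weak interactions. We show here that for electron tunneling *no small parameter is needed*.

The outcome is an exact current formula, Eq. (11), which keeps the separation of Eq. (1) for arbitrary contacts. It holds with or without initial correlations and has a universal truncation error. We then show that this error estimate is optimal, derive a closed form for thermal contacts, and study the accuracy of Eq. (1) itself.

## 2. Nonequilibrium formulation with interacting contacts

We single out the left contact and write

$$
H=H_L(t)+H_T(t)+H'(t),\qquad H_T=\sum_{k,n}\big[V_{kn}(t)\,c_k^\dagger d_n+{\rm h.c.}\big].
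$$

Here $H'$ contains the central region, the other contacts and their couplings. The operators $H_L$ and $H'$ are arbitrary, provided that they are even in the fermion operators. Thus $H_L$ may contain interactions, pairing terms and unscreened time-dependent fields. The contact has a finite number of orbitals, but no estimate below depends on that number. Finitely many $d_n$ are coupled, with piecewise continuous amplitudes.

We introduce an index $a=(n,\pm)$, a sign $q_a=\pm1$, and

$$
A_{n+}=\sum_kV_{kn}c_k^\dagger,\qquad B_{n+}=d_n,\qquad A_{n-}=-A_{n+}^\dagger,\qquad B_{n-}=d_n^\dagger .
$$

The coupling and the tunneling current are then

$$
H_T=\sum_aA_aB_a,\qquad J_L(t)=i\sum_aq_a\langle A_aB_a\rangle(t). \tag{2}
$$

Note that $\|B_a\|=1$, and that $\{A_a,A_a^\dagger\}=\sum_k|V_{kn}|^2\equiv v_a^2$ is a number.

We treat two preparations together.

(i) *Partitioned.* At $t_0$ the state is a product of an arbitrary even state of the contact and an arbitrary even state of the rest. The contour $C$ runs from $t_0$ to $t$ and back.

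(ii) *Partition-free.* At $t_0$ the coupled system is in grand canonical equilibrium at inverse temperature $\beta$. The contour has an additional branch from $t_0$ to $t_0-i\beta$.

We write $x=(\tau,a)$ and $\int dx=\sum_a\int_Cd\tau$. The coupling is measured by

$$
v(t)=\sum_av_a(t),\qquad w=\tfrac12\int_C|d\tau|\,v(\tau),
$$

so that $w=\int_{t_0}^tv\,dt_1$ in case (i).

Averages $\langle\cdots\rangle_0$ refer to the state and dynamics with $H_T$ removed. Averages without a subscript refer to the full system. In both cases contour-ordered products obey

$$
|\langle T_C\,X_1(\tau_1)\cdots X_m(\tau_m)\rangle|\le\|X_1\|\cdots\|X_m\|. \tag{3}
$$

On the real branches this follows from unitarity. With the imaginary branch it is Hölder's inequality, $|{\rm Tr}\,\rho^{s_1}X_1\cdots\rho^{s_m}X_m|\le\prod_j\|X_j\|$ for $s_j\ge0$ and $\sum_j s_j=1$.

## 3. Current formulas

We define the moments of the isolated contact and the exact Green functions of the central region by

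$$
M_m(x_1,\dots,x_m)=\langle T_C\,A(x_1)\cdots A(x_m)\rangle_0,\qquad
G_m(x_1,\dots,x_m)=\langle T_C\,B(x_m)\cdots B(x_1)\rangle .
$$

Let $g_m$ denote $G_m$ with $H_T$ removed. These functions are antisymmetric and vanish for odd $m$.

We place $x_1=(t,a)$ at the turning point of the contour and expand in $H_T$. Since $A_1B_1\cdots A_mB_m=A_1\cdots A_mB_m\cdots B_1$ under $T_C$, we find

$$
Z\,\langle A_aB_a\rangle(t)=\sum_{n}\frac{(-i)^n}{n!}\int dx_2\cdots dx_{n+1}\,M_{n+1}(x_1,\dots,x_{n+1})\,g_{n+1}(x_1,\dots,x_{n+1}), \tag{4}
$$

$$
Z\,G_m(x_1,\dots,x_m)=\sum_l\frac{(-i)^l}{l!}\int dy_1\cdots dy_l\,M_l(y_1,\dots,y_l)\,g_{m+l}(x_1,\dots,x_m,y_1,\dots,y_l). \tag{5}
$$

Here $Z=1$ in case (i), and $Z$ is a ratio of partition functions in case (ii). Both series converge absolutely by Eq. (3).

Wick's theorem is not available, and we use cumulants in its place. For fixed $x_1,\dots,x_m$, take Grassmann variables $\xi_1,\dots,\xi_m$. For a subset $I$ of the indices, let $x_I$ and $\xi_I$ be the list of arguments and the product of variables, in increasing order. The cumulants $K$ are defined by

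$$
F(\xi)=\sum_IM(x_I)\,\xi_I,\qquad \ln F(\xi)=\sum_{I\neq\emptyset}K(x_I)\,\xi_I . \tag{6}
$$

They too are antisymmetric and vanish in odd orders. The identity $\partial F/\partial\xi_1=(\partial\ln F/\partial\xi_1)F$ gives

$$
M(x_1,\dots,x_m)=\sum_{I\ni1}{\rm sgn}(I,I^c)\,K(x_I)\,M(x_{I^c}). \tag{7}
$$

The crucial question is how fast the cumulants grow. For a commuting variable they can grow like $(2p)!$. A spin with equally likely values $\pm1$, for example, has $|K_{2p}|\sim2(2p-1)!\,(2/\pi)^{2p}$. Such growth would cancel the factorials in Eq. (4) and restrict us to small $w$.

To do better, we adapt Good's representation of a cumulant as a single moment of independent copies [12]. Take $p$ mutually anticommuting copies of the contact, in a product state, and set

$$
\hat A(x)=\sum_{r=0}^{p-1}\zeta^rA^{(r)}(x),\qquad \zeta=e^{i\pi/p}.
$$

The same phase is used for creation and annihilation operators. For $m=2p$ the moments of $\hat A$ are generated by $\hat F(\xi)=\prod_rF(\zeta^r\xi)$, and hence

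$$
\ln\hat F=\sum_{I\ne\emptyset}\Big(\sum_{r=0}^{p-1}\zeta^{r|I|}\Big)K(x_I)\,\xi_I=p\,K_{2p}(x_1,\dots,x_{2p})\,\xi_1\cdots\xi_{2p}.
$$

We used that the sum over $r$ vanishes for $|I|=2,4,\dots,2p-2$. Exponentiation gives

$$
p\,K_{2p}(x_1,\dots,x_{2p})=\langle T_C\,\hat A(x_1)\cdots\hat A(x_{2p})\rangle_0 . \tag{8}
$$

Fermi statistics now enters. Because the copies anticommute, $\{\hat A_a,\hat A_a^\dagger\}=p\,v_a^2$. Every operator satisfies $\|X\|^2\le\|\{X,X^\dagger\}\|$, so $\|\hat A_a\|\le\sqrt p\,v_a$. Equations (3) and (8) then yield

$$
|K_{2p}(x_1,\dots,x_{2p})|\le p^{\,p-1}\prod_{j=1}^{2p}v_{a_j}(\tau_j). \tag{9}
$$

Up to an exponential factor, this is the square root of the growth in the commuting case. The bound holds for every Hamiltonian and every even state of the contact.

We insert Eq. (7) in Eq. (4). The sign in Eq. (7) is absorbed by reordering the arguments of $g_{n+1}$. Therefore the $\binom{n}{2p-1}$ subsets with $|I|=2p$ contribute equally. With $n=2p-1+l$, the right-hand side of Eq. (4) becomes

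$$
\sum_{p\ge1}\sum_{l\ge0}\frac{(-i)^{2p-1}}{(2p-1)!}\frac{(-i)^l}{l!}\int dx_2\cdots dx_{2p}\,dy_1\cdots dy_l\;K_{2p}(x)\,M_l(y)\,g_{2p+l}(x,y). \tag{10}
$$

By Eqs. (3) and (9), the $(p,l)$ term is at most

$$
v_a(t)\,\frac{p^{\,p-1}(2w)^{2p-1}}{(2p-1)!}\,\frac{(2w)^l}{l!}.
$$

This is summable for every $w$, so the rearrangement is legitimate. Summing over $l$ with Eq. (5), and using Eq. (2), we arrive at

$$
\boxed{\;J_L(t)=\sum_{p=1}^\infty J^{(p)}(t),\qquad
J^{(p)}(t)=\frac{(-1)^{p-1}}{(2p-1)!}\sum_aq_a\int dx_2\cdots dx_{2p}\,K_{2p}(x_1,\dots,x_{2p})\,G_{2p}(x_1,\dots,x_{2p}),\;} \tag{11}
$$

where $x_1=(t,a)$. From $|G_{2p}|\le1$ and $(2p)!\ge(2p/e)^{2p}$ we also obtain

$$
|J^{(p)}(t)|\le\frac{v(t)}{w}\Big(\frac{e^2w^2}{p}\Big)^p,\qquad
\Big|J_L-\sum_{p\le P}J^{(p)}\Big|\le\frac{v(t)}{w}\Big(\frac{e^2w^2}{P}\Big)^P\quad\text{for }P\ge2e^2w^2 . \tag{12}
$$

Equations (11) and (12) are our main result. The $p$-th term joins the exact $p$-particle Green function of the central region to a kernel of the isolated contact. The bounds contain no interaction strength, bandwidth or volume. By dominated convergence, they and Eq. (11) survive any infinite-volume limit in which the correlation functions converge and $v$ stays bounded.

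Let us identify the first term. In case (i), writing out the two branches gives

$$
J^{(1)}=-\sum_{a,b}q_a\int_{t_0}^t\!dt_1\Big[\langle A_a(t)A_b(t_1)\rangle_0\langle B_a(t)B_b(t_1)\rangle-\langle A_b(t_1)A_a(t)\rangle_0\langle B_b(t_1)B_a(t)\rangle\Big]. \tag{13}
$$

We call the contact *thermal* if its Hamiltonian is $H_L+\Delta(t)N_L$, with $H_L$ static and number conserving, and it is prepared as in (i) in the state $\rho_L\propto e^{-\beta(H_L-\mu N_L)}$ with $\beta<\infty$. For such a contact, decompose

$$
c_k^\dagger=\int d\epsilon\,c_{k\epsilon}^\dagger,\qquad [H_L,c^\dagger_{k\epsilon}]=\epsilon\,c^\dagger_{k\epsilon}.
$$

The interacting spectral density is $\varrho_{k'k}(\epsilon)=\langle\{c_{k'},c_{k\epsilon}^\dagger\}\rangle_0$, and $\langle c^\dagger_{k\epsilon}c_{k'}\rangle_0=f_L(\epsilon)\varrho_{k'k}(\epsilon)$. Equation (13) then becomes precisely Eq. (1), with

$$
\Gamma^L_{mn}(\epsilon,t_1,t)=2\pi\sum_{k,k'}V_{kn}(t)V^*_{k'm}(t_1)\,\varrho_{k'k}(\epsilon)\,e^{i\int_{t_1}^t\Delta(s)ds}. \tag{14}
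$$

For a free thermal contact all higher cumulants vanish, and we recover the result of Refs. [2,3]. In case (ii), the imaginary branch of $J^{(1)}$ supplies the initial-correlation term of Ref. [4].

## 4. Special cases

### 4.1 Pulsed coupling and the optimal rate of convergence

We first construct a number-conserving central region which measures one chosen cumulant. It is attached to the left contact only, and prepared as in (i). Fix $m=2p$ times $t_1<\dots<t_m=t$ and indices $a_1,\dots,a_m$, half of each sign.

The central region has orbitals $b_1,\dots,b_m$, and one additional marker electron in orbitals labelled $0,\dots,m$. Let $W_j$ exchange the marker orbitals $j-1$ and $j$. The operator $b_jW_j$ can be obtained from any $d_n$ by a number-conserving unitary transformation. One relabels the orbitals and then conjugates with $1-b_j^\dagger b_j+b_j^\dagger b_jW_j$. A suitable $H'(t)$ therefore makes the decoupled operator $B_{a_j}(s)$, for $s$ near $t_j$, equal to

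$$
\tilde B_j=b_jW_j\quad(q_{a_j}=+1),\qquad \tilde B_j=b_j^\dagger W_j\quad(q_{a_j}=-1).
$$

Let $|\chi\rangle$ have the marker at $0$, with orbital $b_j$ filled exactly when $q_{a_j}=+1$. We choose the initial state

$$
\big(|\chi\rangle+\tilde B_m\cdots\tilde B_1|\chi\rangle\big)/\sqrt2 .
$$

A product of all the $\tilde B_j$ changes every occupation $b_j^\dagger b_j$, so it can only connect the first component to the second. It carries the marker from $0$ to $m$ only if the factors act in increasing order. Thus $\langle\tilde B_m\cdots\tilde B_1\rangle_0=\frac12$, and every other ordering has zero average.

Now switch on the coupling in disjoint pulses near the $t_j$, the last of which ends at $t$. Pulse $j$ couples only the central orbital named by $a_j$, and has a complex amplitude $z_j$. Each $J^{(p)}$ is a convergent power series in the $z_j$ and $z_j^*$. By Eq. (5), its part of lowest degree is obtained by replacing $G_{2p}$ with $g_{2p}$.

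Consider the monomial which contains $z_j$ when $q_{a_j}=+1$, and $z_j^*$ otherwise. Only the forward branch contributes to it, and its coefficient in $J^{(p)}$ is

$$
\pm\tfrac12\int ds_1\cdots ds_{m-1}\,K_m\big((t,a_m),(s_{m-1},a_{m-1}),\dots,(s_1,a_1)\big)\Big|_{z=1}, \tag{15}
$$

where $s_j$ runs over pulse $j$.

As an example, let the contact have $p$ orbitals and $H_L=0$, and let it be completely full or completely empty with equal probability. Choose the pulses so that the ordered operators in Eq. (15) are proportional to $c_1^\dagger,c_1,\dots,c_p^\dagger,c_p$. Apart from the amplitudes,

$$
F=\tfrac12\Big[1+\exp\sum_k\xi_{2k-1}\xi_{2k}\Big].
$$

Hence $K_{2p}$ is the $p$-th derivative of $\ln(1+e^s)$ at $s=0$. For even $p$ its modulus is

$$
\frac{2(p-1)!}{\pi^p}\sum_{j\ \rm odd}j^{-p}\ \ge\ \frac{2p^{\,p-1}}{(\pi e)^p}.
$$

Give each pulse the area $\int v_{a_j}ds=w/4p$. A Fourier coefficient cannot exceed the maximum modulus of the function, so for some phases $|z_j|=1$,

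$$
|J^{(p)}(t)|\ge\frac{2v(t)}{w}\Big(\frac{w^2}{16\pi e\,p}\Big)^p\qquad(p\text{ even}). \tag{16}
$$

The bound on $J^{(p)}$ in Eq. (12) is therefore optimal in both $p$ and $w$, apart from the numerical constant inside the bracket.

### 4.2 Closed form for thermal contacts

For a thermal contact the current can also be written without a series, if composite operators are admitted. Here we may even add to $H_T$ a bounded even coupling $W(t)$ which commutes with $N_L$, such as a Coulomb interaction across the barrier. Let $H_c=H_T+W$, and let $S(t,s)$ be the propagator generated by $H_c$ in the interaction picture.

We follow the first step of Gaudin's proof of Wick's theorem [13]. Decompose a contact operator into components obeying $[H_L-\mu N_L,A_\omega]=\omega A_\omega$, and put

$$
A^-=\sum_\omega\frac{A_\omega}{1+e^{\beta\omega}},\qquad A^+=A-A^- .
$$

Then $\rho_LA^+=A^-\rho_L$. Consequently, for every operator $X$ of the total system,

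$$
\langle A^+X\rangle_0=\langle XA^-\rangle_0 . \tag{17}
$$

With $S=S(t,t_0)$ and interaction-picture operators $A=A_a(t)$ and $B=B_a(t)$, we have

$$
S^\dagger ABS=[S^\dagger,A^+]BS-S^\dagger B[A^-,S]+A^+S^\dagger BS-S^\dagger BSA^- .
$$

The last two terms cancel on averaging, by Eq. (17). For the first two we use

$$
[X,S]=-i\int_{t_0}^tdt_1\,S(t,t_1)\,[X,H_c(t_1)]\,S(t_1,t_0) \tag{18}
$$

and its adjoint. The result is

$$
\langle A_aB_a\rangle(t)=i\int_{t_0}^tdt_1\,\big\langle B_a(t)\,Y_a^--Y_a^+B_a(t)\big\rangle,\qquad
Y_a^\pm=S(t_1,t_0)^\dagger\,[A_a^\pm(t),H_c(t_1)]\,S(t_1,t_0), \tag{19}
$$

where $B_a(t)$ is now a Heisenberg operator.

Define the composite operator $D^\dagger_{k\epsilon}=2\pi[H_c,c_{k\epsilon}^\dagger]$ and the Heisenberg Green functions

$$
{\cal G}^<_{nk}=i\langle D^\dagger_{k\epsilon}(t_1)\,d_n(t)\rangle,\qquad {\cal G}^r_{nk}=-i\langle\{d_n(t),D^\dagger_{k\epsilon}(t_1)\}\rangle .
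$$

Since $(c^\dagger_{k\epsilon})^-=f_L(\epsilon)\,c^\dagger_{k\epsilon}$, Eqs. (2) and (19) give

$$
J_L(t)=-2\int_{t_0}^t\!dt_1\!\int\!\frac{d\epsilon}{2\pi}\,{\rm Im}\sum_{k,n}V_{kn}(t)\,e^{i\epsilon(t-t_1)+i\int_{t_1}^t\Delta(s)ds}\,\big[{\cal G}^<_{nk}+f_L(\epsilon)\,{\cal G}^r_{nk}\big]. \tag{20}
$$

Thus the structure of Eq. (1), with its unrenormalized Fermi function, survives interactions in the contact and across the barrier. For a free contact and $W=0$ one has $D^\dagger_{k\epsilon}=2\pi\delta(\epsilon-\epsilon_k)\sum_mV^*_{km}d_m^\dagger$, which returns Eq. (1). In general the linewidth has become an operator. From now on we set $W=0$.

### 4.3 Accuracy of the single-particle formula

Equation (19) gives an error estimate for $J^{(1)}$ which is polynomial in $w$. Let $\varphi_a(s)=A_a(s)/v_a(s)$ be the normalized operators of a thermal contact. Consider all the anticommutators

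$$
\Lambda=\{\varphi_a^\pm(s),\varphi_b(s')\},\qquad \delta\Lambda=\Lambda-\langle\Lambda\rangle_0,\qquad s,s'\in[t_0,t].
$$

Let $\sigma^2$ be the supremum of $\langle\delta\Lambda^\dagger\delta\Lambda\rangle_0$ and $\langle\delta\Lambda\,\delta\Lambda^\dagger\rangle_0$. Let $\eta$ be the supremum of $\|[\Lambda,\varphi]\|$, where $\varphi$ is any $\varphi_c(s'')$ or $\varphi_c^\pm(s'')$ in the same time interval. Both numbers are equilibrium properties of the isolated contact.

In Eq. (19) we have $[A_a^\pm,H_T]=\sum_b\{A_a^\pm,A_b\}B_b$. By Eq. (17),

$$
\langle\{A_a^-,A_b\}\rangle_0=\langle A_aA_b\rangle_0,\qquad \langle\{A_a^+,A_b\}\rangle_0=\langle A_bA_a\rangle_0 .
$$

Replacing each anticommutator by its mean therefore gives exactly Eq. (13). It follows that

$$
|J_L-J^{(1)}|\le2v(t)\,w\,\sup|\langle X_1\,\delta\Lambda\,X_2\rangle_0| . \tag{21}
$$

Here $X=X_1X_2$ is the propagator along the contour, with two operators $B$ inserted. The even operator $\delta\Lambda$ commutes with every $B$. By Eq. (18), moving it through any part of such a product costs at most $2w\eta$ in norm. It remains to estimate $\langle X\,\delta\Lambda\rangle_0$.

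We do this by rotating into an independent copy, a device familiar from Gaussian interpolation and Stein's method [14]. Introduce a second, anticommuting copy of the thermal contact, marked by a prime. Let $X_\theta$ be $X$ with $\varphi$ replaced by $\varphi_\theta=\varphi\cos\theta+\varphi'\sin\theta$. Then $X_0=X$, while $\langle X_{\pi/2}\,\delta\Lambda\rangle_0=0$ by independence.

Differentiation in $\theta$ inserts $\dot\varphi_\theta B$ along the contour, with total weight $2w$, where $\dot\varphi_\theta=\partial_\theta\varphi_\theta$. We move $\dot\varphi_\theta^+$ to the far left and $\dot\varphi_\theta^-$ to the far right. The other factors contain three operators $B$, so the two end terms have opposite signs and cancel by Eq. (17). Two kinds of terms remain.

First, $\dot\varphi_\theta^-$ must pass the final $\delta\Lambda$. This contributes at most $\eta\sin\theta$.

Second, passing the propagators inserts, with total weight at most $2w$, an operator $B$ multiplied by

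$$
\{\dot\varphi_\theta^\pm,\varphi_\theta\}=\sin\theta\cos\theta\,(\delta\Lambda_1'-\delta\Lambda_1).
$$

The means cancel because the copies are identical. We move each new fluctuation to the far left and apply the Cauchy–Schwarz inequality. Each of the two resulting averages is at most $\sigma^2+2w\eta\sigma$.

Altogether,

$$
|\partial_\theta\langle X_\theta\,\delta\Lambda\rangle_0|\le2w\big[\eta\sin\theta+4w\sin\theta\cos\theta\,(\sigma^2+2w\eta\sigma)\big].
$$

Integration gives $|\langle X\,\delta\Lambda\rangle_0|\le2w\eta+4w^2\sigma^2+8w^3\eta\sigma$. Adding the cost $2w\eta$ of the first move, we find from Eq. (21)

$$
|J_L(t)-J^{(1)}(t)|\le8\,v(t)\,w^2\,\big(\eta+w\sigma^2+2w^2\eta\sigma\big), \tag{22}
$$

for every central region and every drive.

### 4.4 When the single-particle formula is exact

Consider a thermal contact with fixed coupling orbitals, $V_{kn}(t)=z_n(t)u_{kn}$. Suppose that all anticommutators $\{A_a(s),A_b(s')\}$ are numbers. Each $A^\pm$ is a linear combination of time translates of $A$. Hence $\sigma=\eta=0$, and $J_L=J^{(1)}$.

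Conversely, suppose that $J_L=J^{(1)}$ for all central regions and all amplitudes. The part of $J_L-J^{(1)}$ of degree four in the amplitudes comes from $J^{(2)}$ alone. Hence Eq. (15) vanishes for $m=4$ and arbitrary pulse shapes.

The fourth cumulant of the coupling orbitals thus vanishes for ordered times, when two indices have each sign. For other signs it vanishes by number conservation. For a fixed order of the operators it is an entire function of the times, so it vanishes identically.

Wick's rule therefore holds for any four contact operators. The two pairings which join $(A_1,A_2)$ to $(A_3,A_4)$ are together antisymmetric in $A_1$ and $A_2$. It follows that

$$
\langle\{A_1,A_2\}\{A_3,A_4\}\rangle_0=\langle\{A_1,A_2\}\rangle_0\,\langle\{A_3,A_4\}\rangle_0 .
$$

Every anticommutator thus has zero variance. Since $\rho_L$ is invertible, it is a number.

We conclude that *Eq. (1), with the interacting linewidth (14), is exact for all central regions and all amplitudes if and only if the unequal-time anticommutators of the coupling orbitals are numbers.* A point contact to a Hubbard lead fails this test for every $U\ne0$, because

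$$
\{c_\uparrow(s),c_\uparrow^\dagger\}=1-is\,({\rm const}+Un_\downarrow)+O(s^2).
$$

### 4.5 Extended contacts on a lattice

In a vertical structure, one level of the central region may couple to many sites of a correlated layer. Let the thermal contact occupy a finite part of $\mathbb Z^D$, with a fixed number of orbitals per site. Its Hamiltonian is a sum of uniformly bounded terms of finite range, which need not be small. We assume that

$$
\varphi_a=\sum_xu_xO_x,\qquad \sum_x|u_x|^2=1,\qquad |u_x|^2\le1/N,
$$

where $O_x$ is a normalized creation or annihilation operator on site $x$. We also assume clustering: for even operators $E,E'$ supported on sets $X,X'$,

$$
|\langle EE'\rangle_0-\langle E\rangle_0\langle E'\rangle_0|\le C\,|X|\,|X'|\,\|E\|\,\|E'\|\,e^{-{\rm dist}(X,X')/\ell_0}. \tag{23}
$$

Equation (23) holds for every such Hamiltonian above a temperature that is independent of the volume [15]. At lower temperatures it is a hypothesis. Below, $C$ depends only on $D$, the local terms of $H_L-\mu N_L$, and the constants in Eq. (23). We put $\ell=1+\beta+t-t_0$.

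We use the fermionic Lieb–Robinson bound [16] in the following form. If a local operator at $x$ is evolved for a time $s$, deleting the Hamiltonian outside a ball of radius $R$ around $x$ changes it by at most $Ce^{C|s|-R}$ times its norm.

With $\tilde H=H_L-\mu N_L$, the Fourier transform of $\tanh(\beta\omega/2)/\omega$ gives

$$
O^-=\tfrac12O-\frac1{2\pi}\int ds\,\ln\coth\frac{\pi|s|}{2\beta}\;e^{is\tilde H}[\tilde H,O]\,e^{-is\tilde H}.
$$

The kernel has total weight $\beta/4$ and decays as $e^{-\pi|s|/\beta}$. Cut the integral at $|s|=\beta r$, and restrict the dynamics to a ball of radius $C\ell r$. The error is at most $C\ell e^{-r}$. Taking successive differences, we write each $O_x(s)$ and $O_x^\pm(s)$ as a sum over $r\ge1$ of odd operators, with norms at most $C\ell e^{-r}$ and supports within $C\ell r$ of $x$.

To estimate $\eta$, fix the indices $r_1,r_2,r_3$ of the three factors in $[\Lambda,\varphi]$, and let $R=C\ell\max_j r_j$. A term vanishes unless its three sites are within $R$ of each other. Grouping the terms by the first site gives $\sum_xY_x$. Each $Y_x$ is odd, is supported within $CR$ of $x$, and obeys

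$$
\|Y_x\|\le C\,|u_x|\,N^{-1}R^{2D}\ell^3e^{-r_1-r_2-r_3}.
$$

Distant $Y_x$ anticommute. The inequality $\|Y\|^2\le\|\{Y,Y^\dagger\}\|$ therefore gives $\|\sum_xY_x\|^2\le CR^D\sum_x\|Y_x\|^2$. Summing over the $r_j$, we find

$$
\eta\le C\,\ell^{5D/2+3}/N .
$$

In the same way, a piece of $\Lambda$ with fixed $r_1,r_2$ is a sum of even local operators $E_x$, with

$$
\|E_x\|\le C\,|u_x|\,N^{-1/2}R^D\ell^2e^{-r_1-r_2}.
$$

By Eq. (23), its variance is at most $CR^{3D}\sum_x\|E_x\|^2$. Summing the standard deviations over $r_1,r_2$ gives

$$
\sigma^2\le C\,\ell^{5D+4}/N .
$$

Equation (22) now yields

$$
|J_L(t)-J^{(1)}(t)|\le\frac{C\,v(t)\,w^2(1+w)^2\,\ell^{5D+5}}{N}. \tag{24}
$$

For an extended contact, Eq. (1) is therefore accurate at any interaction and coupling strength, up to times which grow as a power of $N$.

The order $1/N$ cannot be improved. Take $N$ independent Hubbard atoms with $U\neq0$, coupled with equal amplitudes. Cumulants add, so $K_{2p}$ is $N^{1-p}$ times its value for one atom. By Sections 4.1 and 4.4, there are a central region and pulses for which the quartic part of $J^{(2)}$ is nonzero. Scaling all amplitudes by $\lambda$, we obtain from Eqs. (5), (9) and (11)

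$$
J_L-J^{(1)}=\frac{c\,\lambda^4+O(\lambda^6)}{N},\qquad c\ne0,
$$

uniformly in $N$. At a small fixed $\lambda$ the error is thus exactly of order $1/N$.

## 5. Concluding remarks

The time-dependent tunneling current can be expressed through Green functions of the central region without any assumption on the interactions in the contacts. The Jauho–Wingreen–Meir formula is the first term of a series, and Fermi statistics makes that series converge at every coupling. For thermal contacts we have also found a closed form, a necessary and sufficient condition for the first term to be exact, and a sharp $1/N$ estimate of its error.

Some limitations remain. As with Eq. (1), the Green functions must still be calculated in the presence of the contacts. The series covers tunnel couplings, whereas Coulomb coupling across the barrier is covered only by Eq. (20). Our bounds require finite $v$ and are not uniform in time, so the strict wide-band limit and the limit $t_0\to-\infty$ cannot be taken term by term on their basis. Equation (16) shows that this restriction is unavoidable for arbitrary contacts. A stationary version will need additional information on the decay of the contact cumulants in time.
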